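# Distributed knowledge over plausibility models: undecidability for three agents and a decision procedure for two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multiagent logic of knowledge and safe belief over plausibility models, extended with the distributed forms of both operators for all coalitions. We prove that satisfiability is decidable if and only if there are at most two agents, whether one considers all, Noetherian, or finite models. With three or more agents, the logics of the Noetherian and of the finite models have no recursive axiomatization. With four agents the safe belief operators alone suffice, so multiagent **S4.3** with distributed knowledge is undecidable.

**Keywords:** multiagent epistemic logic, distributed knowledge, plausibility models, S4.3, undecidability

## 1 Introduction

Plausibility models have become a standard semantics for interactive belief and belief revision [3, 5, 6]. In such a model, each agent divides the states into information cells and ranks the states of each cell by plausibility. The agent *knows* what holds throughout the current cell, and *safely believes* what holds at all states at least as plausible as the current one. Safe belief is an **S4.3** modality, and **S4.3** has also been proposed as a logic of knowledge in its own right [9, 17].

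### 1.1 Distributed knowledge and its decision problem

The usual way to pool the information of a coalition is to intersect the relations of its members. Applied to information cells, this gives distributed knowledge. Applied to plausibility orders, it gives the *parallel merge* of [4], whose modality we call distributed safe belief.

Adding distributed knowledge to the familiar epistemic logics preserves both decidability and axiomatizability. The usual proofs treat the relation of each coalition as primitive and recover the intersections afterwards by unravelling. They rely on the fact that transitivity, symmetry and similar conditions are preserved by intersections. Connectedness is not preserved. To the best of our knowledge, it has been unknown whether the resulting logic of plausibility models is decidable, or even axiomatizable over the standard (Noetherian) models.

We answer both questions. Let $n$ be the number of agents.

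- For $n\ge3$, satisfiability is undecidable over every class of plausibility models that contains the finite ones. The validities of the Noetherian models, and those of the finite models, are not recursively enumerable.
- For $n\ge4$, the same holds without the knowledge operators, and hence for **S4.3** with distributed knowledge.
- For $n\le2$, satisfiability over all, Noetherian, or finite models is in NEXPTIME. This remains true for every $n$ if only single agents and the coalition of all agents are allowed.

### 1.2 Related work and comparison

The unravelling method for distributed knowledge goes back to [8]. It is used in [2] to decide **S5** with common and distributed knowledge for all coalitions. Our Lemma 1 is a variant of that construction, and Section 5 follows the practice of [2] of replacing models by Hintikka structures. Those structures are assembled from finite pieces, as in the mosaic method [11].

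The other closely related work is the following.

- The logic of individual knowledge and safe belief is axiomatized and shown decidable in [3].
- Intersection modalities over **K**, **T**, **S4**, **S5**, **KD45** and similar logics are axiomatized in [1, 18]. Analytic calculi for the Euclidean cases are given in [13].
- Intersection and lexicographic merge are studied axiomatically in [7], for preorders that need not be connected.
- Two-variable first-order logic is undecidable with several linear orders [14], in fact with three [10]. Its finite satisfiability problem is undecidable with two total preorders [16]. These results concern much richer languages. Our modalities cannot look downwards along an order, go up in one order and down in another, or test equality.
- Products of linear modal logics are undecidable [15], but product frames have a grid built in. We assume no interaction between the agents. A modal logic of two orders in the plane is shown decidable in [12].

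### 1.3 Structure of the paper

Section 2 gives the syntax and semantics. In Section 3 we introduce diagrams, which represent computations by points in two total preorders. In Section 4 we describe diagrams by formulae and prove the reduction sound and complete. Section 5 contains the decision procedure, and Section 6 derives the main theorems. We conclude with the questions that remain.

## 2 Syntax and semantics

### 2.1 Syntax

Let $\Sigma=\{1,\dots,n\}$ be the set of agents. The language $\mathcal L_n$ is given by
$$\varphi::=p\mid\neg\varphi\mid(\varphi\wedge\varphi)\mid K_A\varphi\mid\Box_A\varphi,$$
where $p$ is an atom and $A$ is a non-empty subset of $\Sigma$. We write $\hat K_A$ and $\Diamond_A$ for the dual operators, and abbreviate $\Box_{\{1,2\}}$ to $\Box_{12}$, and so on. The fragment without the operators $K_A$ is $\mathcal L_n^\Box$.

### 2.2 Plausibility models and S4.3-models

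**Definition 1.** Let $\mathcal M=(W,(\le_a)_{a\in\Sigma},V)$, where each $\le_a$ is a preorder on $W$ and $V$ is a valuation.

1. $\mathcal M$ is a *plausibility model* if each comparability relation ${\sim_a}={\le_a}\cup{\ge_a}$ is an equivalence relation.
2. $\mathcal M$ is an **S4.3**-*model* if $x\le_a y$ and $x\le_a z$ imply $y\sim_a z$.
3. $\mathcal M$ is *Noetherian* if it has no infinite chain $x_0<_ax_1<_a\cdots$ for any $a$, where $<_a$ is the strict part of $\le_a$.

We read $x\le_ay$ as "$y$ is at least as plausible as $x$". Put ${\le_A}=\bigcap_{a\in A}{\le_a}$ and ${\sim_A}=\bigcap_{a\in A}{\sim_a}$. In a plausibility model, the classes of $\sim_A$ are called *$A$-cells*, and $\le_a$ is total on each $a$-cell. The modal truth conditions are:

- $x\Vdash K_A\varphi$ iff $y\Vdash\varphi$ whenever $x\sim_Ay$;
- $x\Vdash\Box_A\varphi$ iff $y\Vdash\varphi$ whenever $x\le_Ay$.

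Every plausibility model is an **S4.3**-model. In general **S4.3**-models we interpret only $\mathcal L_n^\Box$.

**Lemma 1.** *A formula of $\mathcal L_n^\Box$ that is satisfiable in a (Noetherian) **S4.3**-model is satisfiable in a (Noetherian) plausibility model.*

*Proof.* Let the formula hold at $w_0$. Take as new states the paths $w_0A_1w_1\dots A_kw_k$ with $w_{j-1}\le_{A_j}w_j$ for all $j$. A path inherits the valuation of its endpoint. Its *$a$-root* is its shortest initial segment after which all the coalitions contain $a$. Put $\pi\le_a\pi'$ iff the two paths have the same $a$-root and their endpoints are related by $\le_a$.

The endpoints of paths with the same $a$-root lie $\le_a$-above the endpoint of that root, so they are comparable. Thus we have a plausibility model.

The endpoint map preserves each $\le_A$ and each $<_a$. If $\pi$ ends at $w$ and $w\le_Av$, then $\pi\le_A\pi Av$. So the map is a bounded morphism for every $\le_A$, and it preserves truth. Since it preserves each $<_a$, the new model is Noetherian if the old one is. ∎

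## 3 Diagrams of computations

### 3.1 Basic ideas and overview

We regard the orders of agents 1 and 2 as two coordinates. A tape will be laid out as a row of overlapping rectangles along a descending diagonal. One head writes on the tape, and a second head follows it and reads.

A single point below the diagonal can remember the positions of both heads. Its first coordinate locates the reading head and its second coordinate locates the writing head.

Each step of the computation is therefore represented by a small configuration of points, with an *entry* $e$ and an *exit* $o$. The next entry is only required to lie above $o$ in both orders. Two *stoppers* $\alpha$ and $\beta$ limit how far above it can lie, so that neither head skips any part of the tape.

### 3.2 Machines, labels and diagrams

**Definition 2.** A *doubling machine* $M$ consists of:

- a finite alphabet $\Gamma$ with a blank $\#$;
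- a finite set $S$ of states, including distinct states $s_0$, $\mathsf{acc}$ and $\mathsf{rej}$;
- maps $\delta:S\times\Gamma\to S$ and $\mathrm{out}:S\to\Gamma^2$.

Its *run* is defined by $b_{-2}=b_{-1}=\#$ and
$$b_{2k}b_{2k+1}=\mathrm{out}(s_k),\qquad s_{k+1}=\delta(s_k,b_{k-1}).$$
The run stops on reaching $\mathsf{acc}$ or $\mathsf{rej}$, in which case $M$ *accepts* or *rejects*. We require that $s_0$ is not in the range of $\delta$, and that $\delta(s_0,\cdot)$ and $\delta(s_1,\cdot)$ are constant.

**Lemma 2.** *From a Turing machine one can compute a doubling machine that accepts, rejects or runs forever according as the Turing machine does on the empty input.*

*Proof.* By the standard circular scanning of the tape, the Turing machine is simulated by a deterministic queue automaton. We may assume that this automaton starts with one letter in its queue, never empties the queue, and in each move removes one letter and appends at most two.

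A state of $M$ stores a state of the automaton and the two letters to be output. At step 0, $M$ outputs $\#$ followed by the initial letter, and at step 1 it outputs $\#\#$. These two steps read blanks, so their transitions can be made constant. Afterwards, on reading $\#$, the machine keeps the state of the automaton and outputs $\#\#$. On reading another letter, it makes the automaton's move and outputs the appended letters, padded with blanks. The non-blank letters written but not yet read form the queue, and each of them is reached unless the run stops first. ∎

Fix a doubling machine $M$.

**Definition 3.** A *label* is a tuple $\lambda=(r,s,\gamma,w)$ with $r\in\mathbb Z_{10}$, $s\in S\setminus\{\mathsf{rej}\}$, $\gamma\in\Gamma$ and $w\in\Gamma^2$. It is *initial* if $(r,s,w)=(0,s_0,\#\#)$, and *accepting* if $s=\mathsf{acc}$. A label $(r',s',\gamma',w')$ *follows* $\lambda$ if $\lambda$ is not accepting and
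$$r'=r+1,\qquad s'=\delta(s,\gamma),\qquad w'=\mathrm{out}(s).$$

The letter $\gamma$ is a guess at the letter being read. The main task is to verify this guess.

We use ten *names*: $e$, $o$, $\alpha$, $\beta$, and the lower and upper corners $X^\pm,Y^\pm,Z^\pm$ of three *rectangles* $X,Y,Z$. The rectangle $X$ belongs to the reading head, while $Y$ and $Z$ belong to the writing head.

**Definition 4.** The *inequalities* of a label $\lambda$ are the single comparisons $p<_iq$ displayed below.

- (I1) $P^-<_iP^+$ for $P\in\{X,Y,Z\}$ and $i\in\{1,2\}$.
- (I2) $X^-<_1e<_1o<_1\alpha<_1X^+$ and $\beta<_1o$.
- (I3) $Y^-<_2e<_2Y^+$, $\;Z^-<_2o<_2\beta<_2Z^+$, $\;\beta<_2e$ and $\alpha<_2o$.
- (I4) $Y^-<_2Z^+$ and $Z^-<_2Y^+$.
- (I5) If $\lambda$ is initial, $X^-<_1Y^+$ and $Y^-<_1X^+$.

**Definition 5.** Let $\lambda=(r,s,\gamma,w)$, and write $w\,\mathrm{out}(s)=x_1x_2x_3x_4$. The *colours* of $X$, $Y$ and $Z$ in $\lambda$ are, respectively,
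$$(r,\gamma),\qquad(2r,\;x_1x_2x_3),\qquad(2r+1,\;x_2x_3x_4),$$
with first components taken modulo 5. Two colours *clash* if one of the following holds:

- their first components differ by $\pm2$ modulo 5;
- they have the forms $(i,\gamma)$ and $(j,\,y_{-1}y_0y_1)$, where $i-j\equiv d\pmod 5$ for some $d\in\{-1,0,1\}$ and $\gamma\ne y_d$.

A pair $(p,\lambda)$ *excludes* a pair $(q,\mu)$ if one of the following holds:

- $p\in\{\alpha,\beta\}$ and $q=e$;
- $p=P^-$ and $q=Q^+$ for rectangles $P,Q$, and the colour of $P$ in $\lambda$ clashes with the colour of $Q$ in $\mu$.

**Definition 6.** A *diagram* for $M$ consists of a set with two total preorders $\le_1,\le_2$, a finite or infinite sequence of labels $\lambda_0,\lambda_1,\dots$, and a point $p_k$ of the set for each name $p$ and each index $k$. It must satisfy:

- (D1) $\lambda_0$ is initial and each $\lambda_{k+1}$ follows $\lambda_k$. If there is a last label, it is accepting.
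- (D2) $p_k<_iq_k$ for each inequality $p<_iq$ of $\lambda_k$.
- (D3) $o_k\le_{12}e_{k+1}$.
- (D4) If $(p,\lambda_k)$ excludes $(q,\lambda_l)$, then $p_k\not\le_{12}q_l$.

### 3.3 Equivalence of diagrams and runs

**Lemma 3.** *If $M$ does not reject, it has a diagram in $\mathbb Z^2$, ordered by the two coordinates, in which $o_k<_ie_{k+1}$ for $i=1,2$. If $M$ accepts, this diagram has finitely many labels.*

*Proof.* For each step $k$ of the run, let $\lambda_k=(k\bmod10,\;s_k,\;b_{k-1},\;b_{2k-2}b_{2k-1})$. The rectangle *at position $j$* has lower corner $(10j-3,\,-10j-13)$ and upper corner $(10j+13,\,-10j+3)$. Place $X_k,Y_k,Z_k$ at positions $k,2k,2k+1$, and put
$$\begin{aligned}
e_k&=(10k,\,-20k), & o_k&=(10k+9,\,-20k-21),\\
\alpha_k&=(10k+11,\,-20k-22), & \beta_k&=(10k+8,\,-20k-19).
\end{aligned}$$
Conditions (D1)–(D3) follow by inspection. For (I5), note that only $\lambda_0$ is initial and that $X_0$ and $Y_0$ are both at position 0.

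We check (D4). The relation $\alpha_k\le_{12}e_l$ would require both $l\ge k+2$ and $l\le k+1$. The relation $\beta_k\le_{12}e_l$ would require both $l\ge k+1$ and $l\le k$.

Finally, the lower corner at position $j$ is $\le_{12}$ the upper corner at position $j'$ exactly when $|j-j'|\le1$. A rectangle at position $j$ has colour $(j,b_{j-1})$ or $(j,b_{j-2}b_{j-1}b_j)$. Such colours do not clash when their positions differ by at most one. ∎

For the converse, fix an arbitrary diagram. For two of its rectangles, write
$$P\prec Q\quad\text{iff}\quad P^+<_1Q^-\ \text{ and }\ Q^+<_2P^-.$$
By (I1), $\prec$ is a strict partial order. We say that $P$ and $Q$ *meet* if neither $P\prec Q$ nor $Q\prec P$.

**Lemma 4.**

1. *If $P^-<_iQ^+$ and $Q^-<_iP^+$ for some $i$, then $P$ and $Q$ meet.*
2. *Rectangles with clashing colours do not meet.*
3. *If $P$ meets $P'$ and $Q$ meets neither of them, then $P\prec Q$ iff $P'\prec Q$.*

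*Proof.* Part 1 is immediate from the definition.

For part 2, (D4) gives $P^-\not\le_{12}Q^+$ and $Q^-\not\le_{12}P^+$. By totality, $Q^+<_iP^-$ and $P^+<_jQ^-$ for some $i,j\in\{1,2\}$. If $i=j$, then (I1) produces a cycle in $<_i$. So $i\neq j$, which says that $P\prec Q$ or $Q\prec P$.

If part 3 failed, $Q$ would lie between $P$ and $P'$ in the order $\prec$, and these two would not meet. ∎

**Lemma 5.** *In any diagram, the state of $\lambda_k$ is the state $s_k$ of the run, and $e_k<_1e_{k+1}$.*

*Proof.* Put $R_k=X_k$, $W_{2k}=Y_k$ and $W_{2k+1}=Z_k$. Let $b'_{-2}=b'_{-1}=\#$, and let $b'_{2k}b'_{2k+1}$ be the output of the state of $\lambda_k$. By (D1), $R_k$ has colour $(k,\gamma_k)$, where $\gamma_k$ is the guess in $\lambda_k$, and $W_j$ has colour $(j,\,b'_{j-2}b'_{j-1}b'_j)$. In particular, two of these rectangles do not meet if their indices differ by 2 or 3. All claims below concern rectangles that exist in the diagram.

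*Step 1: consecutive rectangles meet.* We have $\alpha_k<_2o_k\le_2e_{k+1}$. So (D4) forces $e_{k+1}<_1\alpha_k$. Likewise, $\beta_k<_1o_k\le_1e_{k+1}$ forces $e_{k+1}<_2\beta_k$. Together with (I2) and (I3), this gives
$$R_k^-<_1e_k<_1e_{k+1}<_1R_k^+,\qquad W_{2k+1}^-<_2e_{k+1}<_2W_{2k+1}^+,\qquad e_{k+1}<_2e_k.$$
The point $e_{k+1}$ also lies strictly between the corners of $R_{k+1}$ in the first order, and strictly between those of $W_{2k+2}$ in the second. By Lemma 4(1), $R_k$ meets $R_{k+1}$ and $W_{2k+1}$ meets $W_{2k+2}$. By (I4), $W_{2k}$ meets $W_{2k+1}$. By (I5), $R_0$ meets $W_0$.

*Step 2: $R_k\prec W_{k+2}$ and $W_k\prec R_{k+2}$.* The rectangles $R_0$ and $R_2$ do not meet, and $R_2\prec R_0$ would give $e_2<_1e_0$. So $R_0\prec R_2$. Similarly, $W_2\prec W_0$ would give $e_0<_2e_1$, so $W_0\prec W_2$. Since $R_0$ meets $W_0$, Lemma 4(3) yields both claims for $k=0$.

Suppose that $R_k\prec W_{k+2}$. The rectangle $R_k$ meets neither $W_{k+2}$ nor $W_{k+3}$, so $R_k\prec W_{k+3}$ by Lemma 4(3). The rectangle $W_{k+3}$ meets neither $R_k$ nor $R_{k+1}$, so $R_{k+1}\prec W_{k+3}$. The other induction step is symmetric.

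*Step 3: the guesses are correct.* Let $k\ge2$. Then $W_{k+2}$ exists, because $k+2\le2k+1$. Step 2 gives
$$W_{k-2}\prec R_k\prec W_{k+2}.$$
If $R_k$ met none of $W_{k-1},W_k,W_{k+1}$, four applications of Lemma 4(3) would give $W_{k+2}\prec R_k$, which is impossible. So $R_k$ meets $W_{k-d}$ for some $d\in\{-1,0,1\}$. Their colours do not clash, and this says that $\gamma_k=b'_{k-1}$.

The first two transitions of $M$ do not depend on the letter read. Induction on $k$ now shows that $\lambda_k$ has state $s_k$. ∎

**Corollary 1.** *If $M$ has a diagram, then $M$ does not reject. If, moreover, the diagram has no infinite ascending $<_1$-chain, then $M$ accepts.*

*Proof.* By Lemma 5 and (D1), a finite sequence of labels gives an accepting run. An infinite sequence gives an infinite run and the chain $e_0<_1e_1<_1\cdots$. ∎

## 4 Soundness and completeness of the reduction

Conditions (D1), (D3) and (D4) are of a kind that modal formulae express directly. The difficulty lies in (D2), which compares points belonging to the same step, sometimes in opposite directions in the two orders.

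We use the cells of a further agent to restrict a comparison to one step. With three agents, $K_{123}$ lets us choose all the points of a step in one cell. Without knowledge operators, we generate the steps from a sequence of roots. We then use overlapping cells of agents 3 and 4 to compare consecutive steps.

### 4.1 The formulae

Take an atom $[p,\lambda]$ for each name $p$ and label $\lambda$, and let $m$ be the disjunction of these atoms. Let $\mathrm{Excl}$ be the conjunction of
$$[p,\lambda]\to\Box_{12}\neg[q,\mu]$$
over all cases in which $(p,\lambda)$ excludes $(q,\mu)$.

For a comparison $\iota=(p<_iq)$ and an agent $c\in\{3,4\}$, take an atom $z_{\iota,c}$. Define $\mathrm{Less}(\iota,\lambda,\mu,c)$ to be
$$\bigl([p,\lambda]\to\Diamond_{ic}(z_{\iota,c}\wedge\Box_c\neg m)\bigr)\ \wedge\ \bigl([q,\mu]\to\Box_{ic}\neg z_{\iota,c}\bigr).$$

The formula $\varphi_M\in\mathcal L_3$ is
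$$\bigvee_{\lambda\text{ initial}}[e,\lambda]\ \wedge\ K_{12}(\mathrm{Excl}\wedge F),$$
where $F$ is the conjunction of the following, over all labels $\lambda$:

- (F1) $[e,\lambda]\to\hat K_{123}[p,\lambda]$, for each name $p$;
- (F2) $[o,\lambda]\to\bigvee_{\mu\text{ follows }\lambda}\Diamond_{12}[e,\mu]$, if $\lambda$ is not accepting;
- (F3) $\mathrm{Less}(\iota,\lambda,\lambda,3)$, for each inequality $\iota$ of $\lambda$.

An empty disjunction is false.

For the second formula, take further atoms $[*,\lambda]$. Let $c(\lambda)$ be 3 if the first component of $\lambda$ is even, and 4 otherwise. The formula $\psi_M\in\mathcal L_4^\Box$ is
$$\bigvee_{\lambda\text{ initial}}[*,\lambda]\ \wedge\ \Box_{12}(\mathrm{Excl}\wedge G),$$
where $G$ is the conjunction of the following, over all labels $\lambda$:

- (G1) $[*,\lambda]\to\Diamond_{1234}[p,\lambda]$, for each name $p$;
- (G2) $[*,\lambda]\to\bigvee_{\mu\text{ follows }\lambda}\Diamond_{\{1,2,c(\lambda)\}}[*,\mu]$, if $\lambda$ is not accepting;
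- (G3) $\mathrm{Less}(\iota,\lambda,\lambda,c(\lambda))$, for each inequality $\iota$ of $\lambda$;
- (G4) $\mathrm{Less}(o<_ie,\lambda,\mu,c(\lambda))$, for $i=1,2$ and each $\mu$ that follows $\lambda$.

### 4.2 Soundness

**Lemma 6.** *Let $\iota=(p<_iq)$. Suppose that states $x,y$ of a plausibility model both satisfy $\mathrm{Less}(\iota,\lambda,\mu,c)$, that $x\Vdash[p,\lambda]$ and $y\Vdash[q,\mu]$, and that $x\sim_{ic}y$. Then $x<_iy$.*

*Proof.* Choose $h\ge_{ic}x$ satisfying $z_{\iota,c}\wedge\Box_c\neg m$. Then $h$ is comparable with $y$ in both $\le_i$ and $\le_c$. Since $y\Vdash m$, we have $h\not\le_cy$, and so $y\le_ch$. Since $y\Vdash\Box_{ic}\neg z_{\iota,c}$, it follows that $y\not\le_ih$. Hence $x\le_ih<_iy$. ∎

**Lemma 7.** *If $\varphi_M$ or $\psi_M$ is satisfied in a plausibility model, then some $\{1,2\}$-cell of that model carries a diagram for $M$.*

*Proof.* Let $\varphi_M$ hold at $e_0$, and choose an initial $\lambda_0$ with $e_0\Vdash[e,\lambda_0]$. Given $e_k$ and $\lambda_k$, use (F1) to choose the other points $p_k\Vdash[p,\lambda_k]$ in the $\{1,2,3\}$-cell of $e_k$. If $\lambda_k$ is not accepting, use (F2) to choose $\lambda_{k+1}$ and $e_{k+1}\ge_{12}o_k$.

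All these points lie in the $\{1,2\}$-cell of $e_0$, so they satisfy $\mathrm{Excl}\wedge F$. Conditions (D1) and (D3) hold by construction. Condition (D4) follows from $\mathrm{Excl}$, and (D2) from (F3) and Lemma 6.

Now let $\psi_M$ hold at $*_0$, and choose an initial $\lambda_0$ with $*_0\Vdash[*,\lambda_0]$. Use (G2) repeatedly to choose labels $\lambda_k$ and roots $*_k\Vdash[*,\lambda_k]$, stopping at an accepting label if one is reached. Use (G1) to choose points $p_k\ge_{1234}*_k$ with $p_k\Vdash[p,\lambda_k]$.

All these states lie $\le_{12}$-above $*_0$, so they satisfy $\mathrm{Excl}\wedge G$. The points with indices $k$ and $k+1$ all lie in the $c(\lambda_k)$-cell of $*_k$. Therefore Lemma 6 gives (D2) from (G3), and (D3) from (G4). Conditions (D1) and (D4) hold as before. ∎

### 4.3 Completeness

**Lemma 8.** *If $M$ does not reject, then $\varphi_M$ and $\psi_M$ are satisfiable in plausibility models. If $M$ accepts, the models can be taken finite.*

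*Proof.* Start from the diagram of Lemma 3, treating the points $p_k$ as distinct states even when their coordinates coincide. Make $[p,\lambda_k]$ true at $p_k$. Atoms are false wherever we do not declare them true.

*A model of $\varphi_M$.* For each $k$ and each inequality $\iota=(p<_iq)$ of $\lambda_k$, add a *helper* $h_{k,\iota}$. It has the coordinates of $p_k$ and satisfies $z_{\iota,3}$.

Agents 1 and 2 each have a single cell, ordered by the first and the second coordinate respectively. Agent 3 has one cell for each $k$, consisting of the points and helpers with index $k$. This cell has two levels, with the points tied on the lower level and the helpers tied on the upper level.

The formulae $\mathrm{Excl}$, (F1) and (F2) hold everywhere by the properties of the diagram. For (F3), the helper $h_{k,\iota}$ witnesses the diamond at $p_k$. It is also the only state in the 3-cell of $q_k$ that satisfies $z_{\iota,3}$, and $h_{k,\iota}<_iq_k$. So the box holds at $q_k$. Thus $e_0\Vdash\varphi_M$.

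*A model of $\psi_M$.* Start again from the points $p_k$. Add roots $*_k\Vdash[*,\lambda_k]$, and let $D_k$ consist of $*_k$ and the points with index $k$. Add a helper $h_{k,\iota}$ for each inequality $\iota$ of $\lambda_k$. If $\lambda_k$ is not accepting, also add helpers for the two comparisons $o<_ie$, which are not inequalities of any label. The helper for $\iota=(p<_iq)$ has the coordinates of $p_k$ and satisfies $z_{\iota,c(\lambda_k)}$.

Agents 1 and 2 are as before, with all roots tied below all other states. For each $k$, agent $c(\lambda_k)$ has a cell with two levels. The lower level is $D_k\cup D_{k+1}$, or just $D_k$ if $k$ is the last index. The upper level consists of the helpers with index $k$. The set $D_0$ forms a 4-cell with one level. Each helper with index $k$ is alone in its cell for agent $7-c(\lambda_k)$.

The formulae $\mathrm{Excl}$, (G1) and (G2) hold everywhere, and (G3) is checked in the same way as (F3). In (G4), the diamond at $o_k$ is witnessed by $h_{k,\,o<_ie}$. The box is required only at states $e_{k+1}$, and only for the agent $c=c(\lambda_k)$. The only state in that $c$-cell that satisfies $z_{o<_ie,\,c}$ has the coordinates of $o_k$, and $o_k<_ie_{k+1}$. So the box holds, and $*_0\Vdash\psi_M$.

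Both models are finite if the run is. Any further agents are given the identity relation. ∎

**Theorem 1.** *Let $\theta_M$ be $\varphi_M$ or $\psi_M$.*

1. *If $M$ accepts, then $\theta_M$ is satisfiable in a finite plausibility model.*
2. *If $M$ runs forever, then $\theta_M$ is satisfiable in a plausibility model, but not in a Noetherian one.*
3. *If $M$ rejects, then $\theta_M$ is not satisfiable in any plausibility model.*

*For $\psi_M$, the negative statements also hold for **S4.3**-models.*

*Proof.* Combine Lemmas 7 and 8 with Corollary 1. The last sentence follows from Lemma 1. ∎

## 5 Decision procedure for two agents

Let $n\ge2$, and consider the formulae of $\mathcal L_n$ in which every coalition is a singleton or $\Sigma$. For $n=2$, these are all the formulae. Even then, the finite model property fails.

**Example 1.** Let $\chi=\Diamond_{12}(p\wedge\Box_{12}\neg q)\wedge\Diamond_{12}(q\wedge\Box_{12}\neg p)$. The two witnesses of $\chi$ must be $\le_{12}$-incomparable. Since they are comparable for agent 2, they cannot be tied for agent 1. So $\chi$ fails on the top level of a 1-cell, and $K_1\Diamond_1\chi$ has no Noetherian model.

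It does have an infinite model. Take $\omega$ copies of a three-state model of $\chi$, make each copy a 2-cell, and stack the copies in a single 1-cell.

We therefore need two kinds of Hintikka structure, one for all models and one for Noetherian models.

### 5.1 Boards and Hintikka structures

Fix a formula $\theta$ of the fragment. Let $\Phi$ be its set of subformulae, and let $\ell=|\Phi|$. Below, $A$ ranges over the singletons and $\Sigma$.

A *type* is a set $t\subseteq\Phi$ that respects the Boolean connectives and contains $\psi$ whenever it contains $K_A\psi$ or $\Box_A\psi$. For an object $x$ with a type $t(x)$, let $\mathrm{kn}_A(x)$ and $\mathrm{box}_A(x)$ be the sets of formulae in $t(x)$ of the forms $K_A\psi$ and $\Box_A\psi$ respectively. The type of a state of a model is the set of formulae of $\Phi$ that are true there.

**Definition 7.** A *board* is a finite non-empty set with $n$ total preorders and a type for each point, such that:

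- (B1) each $\mathrm{kn}_A$ is constant, and $x\le_Ay$ implies $\mathrm{box}_A(x)\subseteq\mathrm{box}_A(y)$;
- (B2) if $K_\Sigma\psi\in\Phi\setminus t(x)$, then $\psi\notin t(y)$ for some $y$;
- (B3) if $\Box_\Sigma\psi\in\Phi\setminus t(x)$, then $\psi\notin t(y)$ for some $y\ge_\Sigma x$.

The *$a$-depth* of $x$ is the number of points $y>_ax$ of the board with $\mathrm{box}_a(y)=\mathrm{box}_a(x)$.

An *$a$-profile* is a pair $(\kappa,\mathcal C)$. Here $\kappa$ is a set of $K_a$-formulae of $\Phi$, and $\mathcal C$ is a chain, under inclusion, of sets of $\Box_a$-formulae of $\Phi$.

**Definition 8.** A *Hintikka structure* for $\theta$ is a finite family of boards $U$, each equipped with an $a$-profile $\pi_a(U)$ for every agent $a$, in which $\theta$ belongs to the type of some point. Whenever $\pi_a(U)=(\kappa,\mathcal C)$, the following must hold:

- (H1) every $x\in U$ has $\mathrm{kn}_a(x)=\kappa$ and $\mathrm{box}_a(x)\in\mathcal C$;
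- (H2) if $K_a\psi\in\Phi\setminus\kappa$, then some board with the same $a$-profile has a point $y$ with $\psi\notin t(y)$;
- (H3) if $B\in\mathcal C$ and $\Box_a\psi\in\Phi\setminus B$, then some board with the same $a$-profile has a point $y$ with $B\subseteq\mathrm{box}_a(y)$ and $\psi\notin t(y)$.

The structure is *strong* if the points $y$ in (H3) can be chosen with $a$-depth 0.

### 5.2 Equivalence of Hintikka structures and models

**Lemma 9.** *If $\theta$ is satisfiable in a plausibility model, it has a Hintikka structure with at most $n\cdot2^{O(\ell\log\ell)}$ points. If the model is Noetherian, the structure can be taken strong.*

*Proof.* We first build, for each state $w$, a board $U_w$ containing $w$. Let $\mathrm{box}(x)$ be the union of the sets $\mathrm{box}_A(x)$. This set grows along $\le_\Sigma$.

Select $w$, together with one witness in its $\Sigma$-cell for each formula $K_\Sigma\psi\in\Phi$ that is false at $w$. For each selected state $x$ and each $\Box_\Sigma\psi\in\Phi$ that is false at $x$, choose $y\ge_\Sigma x$ at which $\psi$ is false.

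- If $\mathrm{box}(y)\ne\mathrm{box}(x)$, select $y$ and treat it in the same way.
- Otherwise, add a *twin* of $x$. This is a new point that has the type of $y$ and is tied with $x$ in all the orders. It is not treated further.

Selected states keep their types and their relative order. A twin has the same sets $\mathrm{box}_A$ as the state whose position it occupies, so (B1) holds. The witnesses for that state also serve the twin, so (B3) holds. Condition (B2) holds by the initial selection. The set $\mathrm{box}$ grows strictly along each branch of selections, so $U_w$ has $2^{O(\ell\log\ell)}$ points.

The profile of an $a$-cell consists of its constant value of $\mathrm{kn}_a$ and the chain of its values of $\mathrm{box}_a$. Give $U_w$ the profiles of the cells containing $w$. Then (H1) holds.

Include in the family one board $U_w$ with $w\Vdash\theta$. For each $a$-profile realized in the model, fix one $a$-cell with that profile. Choose in this cell a witness $w$ for each instance of (H2) and (H3), and include the boards $U_w$. Each agent has $2^{O(\ell\log\ell)}$ profiles, which gives the stated bound.

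Suppose that the model is Noetherian. For an instance of (H3), take a state $v$ of the cell with $\mathrm{box}_a(v)=B$. Choose $w$ to be $\le_a$-maximal among the states $\ge_av$ that falsify $\psi$. Then $\Box_a\psi$ is false at $w$ and true at every state $>_aw$. So $w$ has $a$-depth 0 in $U_w$. ∎

**Lemma 10.** *If $\theta$ has a Hintikka structure, it is satisfiable in a plausibility model. If the structure is strong, the model can be taken finite.*

*Proof.* List the boards as $(U_j)_{j\in J}$, and choose a group $H$, as follows.

- In the strong case, list each of the $N$ boards once, with $J=\{0,\dots,N-1\}$ and $H=\mathbb Z_N$.
- Otherwise, list each board infinitely often, with $J=\mathbb N$ and $H=\mathbb Z$.

The states are the triples $(x,j,g)$ with $j\in J$, $x\in U_j$ and $g\in H$. The atoms true at such a state are those in $t(x)$. Its 1-cell is determined by the pair $(\pi_1(U_j),\,g)$. For $a\ge2$, its $a$-cell is determined by the pair $(\pi_a(U_j),\,g+j)$.

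Each $a$-cell thus contains exactly one copy of every $U_j$ that has its profile. Since $g$ and $g+j$ determine $j$, the $\Sigma$-cells are exactly the copies of the boards.

Order each $a$-cell first by $\mathrm{box}_a$, whose values form a chain by (H1). Among states with the same value of $\mathrm{box}_a$, proceed as follows.

- In the strong case, smaller $a$-depth means greater plausibility, and equal depths are tied.
- Otherwise, order by $j$, and then by the order $\le_a$ of $U_j$.

By (B1), in both cases the resulting order agrees on each copy with the order of the board.

We show by induction on $\psi\in\Phi$ that $(x,j,g)\Vdash\psi$ iff $\psi\in t(x)$. The atomic and Boolean cases are clear. The cases of $K_\Sigma$ and $\Box_\Sigma$ follow from (B1)–(B3), and the case of $K_a$ follows from (H1) and (H2).

If $\Box_a\psi\in t(x)$, then $\Box_a\psi$, and hence $\psi$, belongs to the type of every state above $(x,j,g)$. If $\Box_a\psi\in\Phi\setminus t(x)$, apply (H3) with $B=\mathrm{box}_a(x)$ to obtain a point $y$. We need a copy of $y$ that lies $\le_a$-above $(x,j,g)$.

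If $\mathrm{box}_a(y)\ne B$, any copy of $y$ in the cell will do. If $\mathrm{box}_a(y)=B$ and the structure is strong, the copy of $y$ will do because $y$ has $a$-depth 0. In the remaining case, take a copy of $y$ with an index greater than $j$. ∎

## 6 Complexity and axiomatizability

**Theorem 2.** *For $n\le2$, satisfiability of $\mathcal L_n$-formulae is in NEXPTIME over all plausibility models, over the Noetherian ones, and over the finite ones. The last two problems coincide. The same holds for every $n$ when all coalitions are singletons or $\Sigma$.*

*Proof.* The case $n=1$ is contained in the case $n=2$. By Lemmas 9 and 10, it suffices to guess a Hintikka structure of exponential size, a strong one for the last two problems, and to check Definition 8. ∎

By Lemma 1, the theorem also applies to the corresponding fragments of $\mathcal L_n^\Box$ over **S4.3**-models.

**Theorem 3.** *Consider either $\mathcal L_n$ with $n\ge3$ over plausibility models, or $\mathcal L_n^\Box$ with $n\ge4$ over **S4.3**-models. Let $\mathfrak C$ be any class of such models that contains all finite plausibility models.*

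1. *Satisfiability in $\mathfrak C$ is undecidable.*
2. *Satisfiability in all models is $\Pi^0_1$-complete, and satisfiability in finite models is $\Sigma^0_1$-complete.*
3. *If all members of $\mathfrak C$ are Noetherian, then the formulae valid in $\mathfrak C$ are not recursively enumerable.*

*Proof.* The Turing machines that accept the empty input are recursively inseparable from those that reject it. So part 1 follows from Lemma 2 and Theorem 1.

By Theorem 1, $\theta_M$ is satisfiable iff $M$ does not reject, and it is finitely satisfiable iff $M$ accepts. This gives the lower bounds in part 2. The upper bounds follow from the standard translation into first-order logic and from the enumeration of finite models, respectively.

In part 3, $\neg\theta_M$ is valid in $\mathfrak C$ iff $M$ does not accept. This condition is $\Pi^0_1$-hard. ∎

**Corollary 2.** *Over all, Noetherian, or finite plausibility models, satisfiability for $\mathcal L_n$ is decidable iff $n\le2$. Over Noetherian or finite plausibility models, the valid formulae of $\mathcal L_n$ are recursively axiomatizable iff $n\le2$.*

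## 7 Concluding remarks

We have determined the number of agents at which the logic of distributed knowledge and distributed safe belief becomes undecidable. The reduction needs little structure. In the three-agent models of Lemma 8, two agents have a single information cell and the third has only two levels of plausibility. Theorem 2 shows that intermediate coalitions are essential.

The following questions are not settled here.

- Our reduction for **S4.3** with distributed knowledge uses four agents, and our procedure covers two. We do not know whether $\mathcal L_3^\Box$ is decidable.
- We have no matching lower bound for the NEXPTIME procedure of Theorem 2.
- The validities of the class of all plausibility models are recursively enumerable, but we have not given an explicit axiomatization of them.
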